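\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\po}{p^{\circ}}
\newcommand{\dno}{d^{\circ}}
\newcommand{\Ao}{A^{\circ}}
\newcommand{\Qo}{Q^{\circ}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
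\DeclareMathOperator{\Diag}{Diag}

\title{Private and Robust Edge Density Estimation:\\
A Short Proof via a Node-Deletion Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Ding, Hua and Steurer (NeurIPS 2024) that the edge density of an \ER{} random graph can be estimated with nearly optimal error in polynomial time, under node differential privacy and adversarial node corruptions.
The same argument covers inhomogeneous random graphs, and it improves the logarithmic factors in both results.

The original proof runs two exponential mechanisms built on level-$8$ sum-of-squares relaxations.
Ours uses one explicit Lipschitz extension of the edge count, namely the value of a zero-sum game on correlation matrices, and one noisy threshold test.
\end{abstract}

\tableofcontents

\section{Introduction}

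A statistic of a network can reveal a great deal about a single member of it.
Differential privacy \cite{DMNS06} limits this leakage, and its node-level version \cite{BBDS13,KNRS13,CZ13} protects all the connections of one individual at once.
The price can be high, because one node may be responsible for $n-1$ edges.
On a random graph, however, every node contributes nearly the same amount, and one hopes to pay only for the fluctuations.

The basic test of this hope is to estimate $\po$ from one sample of the \ER{} model $\bbG(n,\po)$.
Borgs, Chayes, Smith and Zadik \cite{BCSZ18} showed that privacy need only add $\tilde O(1/(\eps n\sqrt{n\po}))$ to the relative error, using an algorithm that takes exponential time.
Sealfon and Ullman \cite{SU19} reached polynomial time at the cost of a further term $\tilde O(1/(\eps^2n^2\po))$.
Acharya et al.\ \cite{AJKSZ22} studied the non-private problem in which an adversary rewires an $\eta$-fraction of the nodes.
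Chen, Ding, Hua and Steurer \cite{CDHS24} then achieved privacy, robustness, nearly optimal error and polynomial running time together.
Later, Chen, Ding, Hua and Tiegel \cite{CDHT25} obtained a sharper error and breakdown point $1/2$ for the non-private problem.

Both of the last two works use the sum-of-squares hierarchy.
The algorithm of \cite{CDHS24} has a coarse stage and a fine stage.
Each stage has its own polynomial system and its own degree-$8$ identifiability proof, and each is made private by the sum-of-squares exponential mechanism of \cite{HKM22,HKMN23}.
We know of no other proof of their theorem.

A much more elementary route to node privacy is a \emph{Lipschitz extension}: a function that has low sensitivity on all graphs and equals the desired statistic on typical ones.
Efficient extensions of the edge count from graphs of maximum degree $D$ go back to \cite{KNRS13}, and recent constructions run in nearly linear time \cite{ASSSU26,BS26}.
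These extensions have sensitivity of order $D$, which is at least about $n\po$ here, whereas the optimal rate calls for sensitivity about $\sqrt{n\po}$.
It is natural to ask:
\begin{center}
\emph{Do the guarantees of \cite{CDHS24} follow from an explicit Lipschitz extension\\ and a textbook privacy mechanism?}
\end{center}

We show that they do.
The extension is given by a one-line formula, and each of its two key properties takes a few lines to prove.
For \ER{} graphs, the only results we quote are the Chernoff bound, the matrix Bernstein inequality and the ellipsoid method.

\subsection{Results}

All graphs are simple and have node set $[n]$.

\begin{definition}[Node distance, corruption]
Two graphs are \emph{neighbors} if they agree on all pairs that avoid some one node.
We write $\dist$ for the shortest-path metric of this relation.
A graph $A$ is an \emph{$\eta$-corruption} of $H$ if $\dist(A,H)\le\eta n$.
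The corruption may depend arbitrarily on $H$.
\end{definition}

\begin{definition}[Node privacy]
A randomized algorithm is \emph{$\eps$-node-private} if replacing any input graph by a neighbor multiplies the probability of each set of outputs by at most $e^{\eps}$.
\end{definition}

\paragraph{\ER{} random graphs.}
Our main goal is the following form of \cite[Theorem 1.4]{CDHS24}.

\begin{theorem}[\ER{} random graphs]\label{thm:er}
For every $\eps\ge 2000\log(n)/n$ there is a polynomial-time $\eps$-node-private algorithm with the following guarantee.
Let $\eta\le 1/50$ and $\po\ge 1/n$.
On an $\eta$-corruption of a sample from $\bbG(n,\po)$, with probability $1-O(1/n)$ its output $\tilde p$ satisfies
\[
\Bigl|\frac{\tilde p}{\po}-1\Bigr|
\lesssim \frac{\sqrt{\log n}}{n\sqrt{\po}}
+\Bigl(\frac{\log n}{\eps n}+\eta\Bigr)
\Biggl(\sqrt{\frac{\log n}{n\po}}+\frac{\log n}{n\po}\Biggr).
\]
\end{theorem}

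The last factor is $O(\log(n)/\sqrt{n\po})$.
So the error is
\[
O\Biggl(\frac{\sqrt{\log n}}{n\sqrt{\po}}+\frac{\log^2 n}{\eps n\sqrt{n\po}}+\frac{\eta\log n}{\sqrt{n\po}}\Biggr),
\]
which is the bound of \cite{CDHS24}.
In fact the privacy and robustness terms both improve by a factor of order $\min\{\sqrt{\log n},\sqrt{n\po}\}$.
The algorithm does not need to know $\eta$.

\paragraph{Inhomogeneous random graphs.}
Let $\Qo\in[0,1]^{n\times n}$ be symmetric with zero diagonal.
In the model $\bbG(n,\Qo)$, the pairs $\{i,j\}$ are edges independently with probabilities $\Qo_{ij}$, and the edge density is $\po=\sum_{i,j}\Qo_{ij}/(n^2-n)$.
Changing one parameter of our algorithm gives the following.

\begin{theorem}[Inhomogeneous random graphs]\label{thm:inhomo}
Let $\eps>0$, $\eta\in[0,1/2]$ and $R\ge1$, and put $\zeta=\max\{\eta,n^{-2}\}$.
There is a polynomial-time $\eps$-node-private algorithm with the following guarantee.
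Suppose $\po\ge1/n$ and $\max_{i,j}\Qo_{ij}\le R\po$.
On an $\eta$-corruption of a sample from $\bbG(n,\Qo)$, with probability $1-O(1/n)$ its output $\tilde p$ satisfies
\[
\Bigl|\frac{\tilde p}{\po}-1\Bigr|
\lesssim \frac{\sqrt{\log n}}{n\sqrt{\po}}
+\Bigl(\frac{\log n}{\eps n}+\eta\Bigr)\Bigl(R+\frac{\log(1/\zeta)}{n\po}\Bigr).
\]
\end{theorem}

The second term is $O(R\log^2(n)/(\eps n)+R\eta\log(1/\eta))$, so this recovers \cite[Theorem 1.6]{CDHS24}.\footnote{That theorem combines Theorems 4.1 and 5.1 of \cite{CDHS24}, and the hypothesis $n\po\ge\Omega(1)$ appears in the first of these. Some such hypothesis is needed, since for $n\po\ll\eta$ the adversary can delete every edge; see also \cite{CDHT25}. Theorem numbers refer to the arXiv version.}
The lower bounds of \cite{CDHS24} are separate results, which we neither use nor reprove.

\subsection{Techniques}

\paragraph{A game in which both players delete nodes.}
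Let $M$ be the adjacency matrix, centered at a candidate density and divided by the typical size of the degree fluctuations.
We want a low-sensitivity version of $\sum_{i,j}M_{ij}$.
Let a maximizer and a minimizer each delete some nodes, paying the opponent a constant fee per node, and let the payoff be the sum of the surviving entries of $M$.
If a node is rewired, then whichever player is hurt by the change can delete it.
Hence the value of the game has constant sensitivity on \emph{every} input.
On a typical random graph no deletion is worth its fee, so the value is exactly $\sum_{i,j}M_{ij}$.
The first property gives privacy, and the two together give robustness.
No identifiability argument is needed.

Charging for changes to the input is the idea behind McShane's extension formula \cite{McS34}.
Optimizing over subsets of the data is also a known device in private data analysis \cite{CZ13,CD20,LRSS25}, though for general functions it takes super-polynomial time.

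\paragraph{Relaxation to correlation matrices.}
To make the game tractable, we let each player multiply $M$ entrywise by a correlation matrix, as in the relaxation of Goemans and Williamson \cite{GW95}.
The payoff is affine in each player's move, so the value is given by a convex program, and the deletion argument still works.
Deleting nothing is optimal once the Laplacian of $M$ has norm at most $1$.
This is the familiar dual certificate for tightness of such relaxations (see \cite{Ban18}).
It bundles the two regularity conditions used in \cite{CDHS24}, concentrated degrees and a spectral bound, into one inequality.

\paragraph{One threshold test instead of two stages.}
The size of the fluctuations depends on the unknown density, which is why \cite{CDHS24} begins with a coarse estimate.
We let each candidate supply its own scale, and we output the largest candidate whose game has a nonnegative noisy value.
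This is the AboveThreshold mechanism (\cite{DNRRV09}; see \cite[Section 3.6]{DR14}).
Candidates far below the truth use too small a scale, but they are irrelevant because a larger candidate is accepted.

\subsection{Notation}

We identify a graph with its adjacency matrix.
Let $\one$ be the all-ones vector, $J=\one\one^\top$ and $P=I-J/n$.
For symmetric $n\times n$ matrices, $\ip{M,N}=\sum_{i,j}M_{ij}N_{ij}$, the entrywise product is $M\odot N$, and $\norm{M}$ is the spectral norm.
The \emph{average degree} and the \emph{Laplacian} of $M$ are
\[
d(M)=\ip{M,J}/n,\qquad L(M)=\Diag(M\one)-M .
\]
Both are linear in $M$, and $d(J)=n$, $L(J)=nP$.
The symbol $\lesssim$ hides an absolute constant, and logarithms are natural.
We assume that $n$ exceeds a large absolute constant, since both theorems are trivial for bounded $n$.
As usual, drawing a Laplace variable counts as one step.

\subsection{Organization}

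Section~\ref{sec:game} analyzes the game.
Section~\ref{sec:alg} turns it into an algorithm, whose guarantee holds under a deterministic condition on the graph.
Section~\ref{sec:er} checks this condition for \ER{} graphs, which completes the proof of Theorem~\ref{thm:er}.
Section~\ref{sec:inhomo} does the same for Theorem~\ref{thm:inhomo}.
The appendices state the three standard facts that we quote.

\section{The node-deletion game}\label{sec:game}

Let $\cC$ be the set of $n\times n$ \emph{correlation matrices}, that is, positive semidefinite matrices with unit diagonal.
Their entries lie in $[-1,1]$, and $J\in\cC$.
For a symmetric matrix $M$, define
\begin{equation}\label{eq:game}
\Phi(M)=\max_{X\in\cC}\;\min_{Y\in\cC}\;g_M(X,Y),
\qquad
g_M(X,Y)=\ip{M,X\odot Y}+d(X)-d(Y).
\end{equation}

\begin{lemma}[Sensitivity]\label{lem:sens}
If symmetric matrices $M,M'$ differ only in the off-diagonal entries of row and column $k$, then $|\Phi(M)-\Phi(M')|\le4$.
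\end{lemma}

\begin{proof}
For $X\in\cC$, let $X'$ be $X$ with those entries set to zero.
It is block diagonal, with blocks $(1)$ and a principal submatrix of $X$, so $X'\in\cC$.
Also $|d(X')-d(X)|\le2$.
For $X,Y\in\cC$ we have $\ip{M',X'\odot Y}=\ip{M,X\odot Y'}$, because both sides are the sum of $M_{ij}X_{ij}Y_{ij}$ over the remaining entries.
Take $X$ optimal for $M$. Then for every $Y\in\cC$,
\[
g_{M'}(X',Y)\ge g_M(X,Y')-4\ge\Phi(M)-4 .
\]
So $\Phi(M')\ge\Phi(M)-4$, and the same holds with $M$ and $M'$ exchanged.
\end{proof}

\begin{lemma}[Exactness]\label{lem:exact}
If $\norm{L(M)}\le1$, then for all $t\ge0$,
\[
\Phi(M-tJ)\le\ip{M,J}\le\Phi(M+tJ).
\]
In particular, $\Phi(M)=\ip{M,J}$.
\end{lemma}

\begin{proof}
Since $L(M)\one=0$, the hypothesis gives $-P\preceq L(M)\preceq P$.
Let $X\in\cC$.
As $X$ has unit diagonal, $\ip{L(M),X}=\ip{M,J}-\ip{M,X}$ and $\ip{P,X}=n-d(X)$.
As $X\succeq0$, it follows that
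\[
|\ip{M,J}-\ip{M,X}|\le n-d(X)
\qquad\text{and}\qquad \ip{J,X}\ge0 .
\]
So each player can secure the claimed bound by playing $J$: for all $X,Y\in\cC$,
\begin{align*}
g_{M-tJ}(X,J)&\le\ip{M,X}+d(X)-n\le\ip{M,J},\\
g_{M+tJ}(J,Y)&\ge\ip{M,Y}+n-d(Y)\ge\ip{M,J}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Computation]\label{lem:comp}
For rational $M$ and $\beta>0$, the value $\Phi(M)$ can be computed to additive error $\beta$ in deterministic polynomial time.
\end{lemma}

\begin{proof}
Use the entries above the diagonal as coordinates.
Then $\cC$ is a compact convex set that lies between the balls of radii $1/2$ and $n$ about the origin, and membership can be tested by Gaussian elimination.
For any $X$, the function $g_M(X,\cdot)$ is affine, so Fact~\ref{fact:gls} evaluates $f(X)=\min_{Y\in\cC}g_M(X,Y)$ to any precision.
The function $f$ is a minimum of affine functions whose slopes in each coordinate are at most $2\max_{i,j}|M_{ij}|+1$ in absolute value.
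So $f$ is concave and Lipschitz, and Fact~\ref{fact:gls} applied to $-f$ gives its maximum over $\cC$.
\end{proof}

\begin{remark}[A single semidefinite program]
Although we do not need this, dualizing the inner minimum gives
$\Phi(M)=\max\{d(X)+\sum_i y_i : X\in\cC,\ y\in\R^n,\ M\odot X-J/n\succeq\Diag(y)\}$.
\end{remark}

\section{Private and robust algorithm}\label{sec:alg}

In this section we estimate the average degree of any graph whose Laplacian is close to a multiple of $P$.
The allowed deviation is described by a \emph{width function} $\lambda\colon[0,\infty)\to[1,\infty)$.
We require $\lambda$ to be nondecreasing, $\kappa$-Lipschitz for some $\kappa\ge1$, and computable to any precision in polynomial time.

\begin{theorem}[Average degree estimation]\label{thm:general}
For every $\eps>0$ and every width function $\lambda$, Algorithm~\ref{alg} is $\eps$-node-private and runs in polynomial time.
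Suppose that its input $A$ is an $\eta$-corruption of a graph $H$ with average degree $h=d(H)$, and that
\begin{equation}\label{eq:hyp}
\norm{L(H)-hP}\le\frac{\lambda(h)}4,
\qquad
\gamma:=4\eta+\frac{150\log n}{\eps n}+\frac2{n^2}\le\frac1{6\kappa}.
\end{equation}
Then with probability at least $1-1/n$, its output $\tilde d$ satisfies $|\tilde d-h|\le3\gamma\lambda(h)$.
\end{theorem}

\paragraph{Score function.}
The score of a candidate average degree $x\ge0$ is
\[
s(x;A)=\Phi\Bigl(\frac{A-(x/n)J}{\lambda(x)}\Bigr).
\]
By Lemma~\ref{lem:sens}, for all graphs $A,A'$,
\begin{equation}\label{eq:lip}
|s(x;A)-s(x;A')|\le4\dist(A,A').
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\begin{algo}[Noisy threshold test]\label{alg}\mbox{}\\
\textbf{Input:} a graph $A$.\qquad\textbf{Parameters:} $\eps$ and $\lambda$.
\begin{enumerate}
\item For each $x$ in the grid $\cD=\{k/n^2: k=1,\dots,n^3\}$, deterministically compute a number $\tilde s(x;A)$ within $1/n$ of $s(x;A)$.
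\item Draw independent Laplace variables $\xi_0$ and $(\xi_x)_{x\in\cD}$, each with density proportional to $e^{-\eps|\xi|/15}$.
Call $x\in\cD$ \emph{accepted} if $\tilde s(x;A)+\xi_x\ge\xi_0$.
\end{enumerate}
\textbf{Output:} the largest accepted $x$, or $0$ if there is none.
\end{algo}
\end{minipage}}
\end{center}

The running time is polynomial by Lemma~\ref{lem:comp}.
Irrational values of $\lambda$ cause no trouble, since changing each entry of $M$ by at most $\beta$ changes $\Phi(M)$ by at most $n^2\beta$.

\paragraph{Privacy.}
We include the standard argument for AboveThreshold \cite[Section 3.6]{DR14}.

\begin{lemma}[Privacy]\label{lem:priv}
Algorithm~\ref{alg} is $\eps$-node-private.
\end{lemma}

\begin{proof}
Let $A,A'$ be neighbors.
By \eqref{eq:lip}, their computed scores differ by at most $4+2/n\le5$.
Fix an output $x$.
Add $5$ to $\xi_0$ and, if $x\ne0$, add $10$ to $\xi_x$.
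This translation maps every noise vector that produces $x$ on input $A$ to one that produces $x$ on input $A'$: larger candidates stay rejected, and $x$ (if nonzero) stays accepted.
It changes the density of the noise by a factor of at most $e^{\eps(5+10)/15}=e^{\eps}$.
\end{proof}

\paragraph{Utility.}
On the uncorrupted graph, the score is negative above $h$ and positive just below $h$.

\begin{lemma}[Sign of the score]\label{lem:sign}
Assume \eqref{eq:hyp} and put $r=\gamma\lambda(h)$. For $x\ge0$,
\[
s(x;H)\le-\gamma n\quad\text{if } x\ge h+2r,
\qquad
s(x;H)\ge\gamma n\quad\text{if } h-3r\le x\le h-2r .
\]
\end{lemma}

\begin{proof}
In both cases $x\ge h-3r$ and $|x-h|\ge2r$. Since $\gamma\kappa\le1/6$,
\[
\lambda(x)\ge\lambda(h)-3\kappa r\ge\lambda(h)/2,
\qquad
\gamma\lambda(x)\le r+\gamma\kappa|x-h|\le|x-h| .
\]
Let $\sigma\in\{\pm1\}$ be the sign of $x-h$.
By the second inequality, $y=h+\sigma\gamma\lambda(x)$ lies between $h$ and $x$.
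So $s(x;H)=\Phi(M-\sigma tJ)$ for $M=(H-(y/n)J)/\lambda(x)$ and some $t\ge0$.
By the first inequality and \eqref{eq:hyp},
\[
\norm{L(M)}=\Bigl\lVert\frac{L(H)-hP}{\lambda(x)}-\sigma\gamma P\Bigr\rVert\le\frac12+\gamma\le1 .
\]
Finally $\ip{M,J}=n(h-y)/\lambda(x)=-\sigma\gamma n$, so Lemma~\ref{lem:exact} gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Only the error bound remains.
Each of the $n^3+1$ noise variables exceeds $75\log(n)/\eps$ in absolute value with probability $n^{-5}$.
So with probability at least $1-1/n$ none does.
In that case \eqref{eq:lip} gives, for all $x\in\cD$,
\[
\bigl|\tilde s(x;A)+\xi_x-\xi_0-s(x;H)\bigr|
\le 4\eta n+\frac{150\log n}{\eps}+\frac1n<\gamma n .
\]
By Lemma~\ref{lem:sign}, no $x\ge h+2r$ is accepted, so $\tilde d\le h+2r$.
If $h\le3r$, then $\tilde d\ge0\ge h-3r$.
Otherwise $[h-3r,h-2r]$ is a subinterval of $(0,n]$ of length $r\ge n^{-2}$, so it contains a grid point.
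That point is accepted by Lemma~\ref{lem:sign}, and again $\tilde d\ge h-3r$.
\end{proof}

\section{Estimation for \ER{} random graphs}\label{sec:er}

In this section and the next, $\Ao$ is the uncorrupted random graph, $\dno=(n-1)\po\ge1/2$ is its expected average degree, and our estimate is $\tilde p=\tilde d/(n-1)$.
Thus $\tilde p/\po=\tilde d/\dno$.
In both models the number of edges is a sum of independent indicators with mean $n\dno/2$.
By Fact~\ref{fact:chernoff}, with probability at least $1-2/n$,
\begin{equation}\label{eq:avg}
|d(\Ao)-\dno|\le\delta\dno,
\qquad\text{where}\quad
\delta=\sqrt{\frac{6\log n}{n\dno}}\le\frac14 .
\end{equation}
Up to a constant factor, $\delta$ is the first error term in Theorems~\ref{thm:er} and~\ref{thm:inhomo}.

\begin{lemma}[Laplacian concentration]\label{lem:lap}
Let $\Ao\sim\bbG(n,\po)$ with $\po\ge1/n$, and let $h=d(\Ao)$.
With probability at least $1-4/n$, inequality \eqref{eq:avg} holds and $\norm{L(\Ao)-hP}\lesssim\sqrt{(h+\log n)\log n}$.
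\end{lemma}

\begin{proof}
For $i<j$ let $E_{ij}=(e_i-e_j)(e_i-e_j)^\top$, where $e_1,\dots,e_n$ is the standard basis.
Then $E_{ij}^2=2E_{ij}$ and $\sum_{i<j}E_{ij}=nP$.
Hence
\[
L(\Ao)-n\po P=\sum_{i<j}(\Ao_{ij}-\po)E_{ij}
\]
is a sum of independent centered matrices of norm at most $2$, whose expected squares add up to $2\po(1-\po)nP$.
By Fact~\ref{fact:bernstein}, its norm is $O(\sqrt{n\po\log n}+\log n)$ with probability at least $1-2/n$.
On the event \eqref{eq:avg} we have $n\po\lesssim h$ and $|n\po-h|\le\po+\delta\dno\le1+\sqrt{6\log n}$.
The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
Run Algorithm~\ref{alg} with
\[
\lambda(x)=\sqrt{\ell(x+\ell)},\qquad \ell=C\log n,
\]
where $C$ is a large absolute constant.
Since $0\le\lambda'\le1/2$, this is a width function with $\kappa=1$.
On the event of Lemma~\ref{lem:lap}, the graph $H=\Ao$ satisfies the first condition in \eqref{eq:hyp}.
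The second holds because $\gamma\le0.08+0.075+2/n^2\le1/6$.
By Theorem~\ref{thm:general} and \eqref{eq:avg}, with probability at least $1-5/n$,
\[
\Bigl|\frac{\tilde d}{\dno}-1\Bigr|
\le\delta+\frac{3\gamma\lambda(h)}{\dno}
\lesssim\delta+\gamma\Biggl(\sqrt{\frac{\log n}{n\po}}+\frac{\log n}{n\po}\Biggr).
\]
The term $2/n^2$ in $\gamma$ contributes $O(\log(n)/n^2)$, which is $O(\delta)$.
\end{proof}

\section{Estimation for inhomogeneous random graphs}\label{sec:inhomo}

Here we bound the Laplacian through the maximum degree.
As in \cite{CDHS24}, the analysis first removes the few nodes of large degree.

\begin{lemma}[Pruning]\label{lem:prune}
In the setting of Theorem~\ref{thm:inhomo}, let $D=14R\dno+4\log(1/\zeta)$.
With probability at least $1-2/n$, the degrees of $\Ao$ that exceed $D$ add up to at most $8\zeta n$.
\end{lemma}

\begin{proof}
Write the degree of node $i$ as $u_i+v_i$, where $u_i$ counts its neighbors $j>i$ and $v_i$ its neighbors $j<i$.
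Let $\phi(t)=t$ for $t>D/2$, and $\phi(t)=0$ otherwise.
If $u_i+v_i>D$, then $u_i+v_i\le2\phi(u_i)+2\phi(v_i)$.

For $t\ge0$ we have $t^2\le e^t$, and so $\phi(t)^2\le e^{2t-D/2}$.
Since $u_i$ is a sum of independent indicators with mean at most $R\dno$,
\[
\E\,\phi(u_i)^2\le\exp\bigl((e^2-1)R\dno-D/2\bigr)\le\zeta^2 .
\]
The variables $u_1,\dots,u_n$ are independent, so $\sum_i\phi(u_i)$ has mean at most $\zeta n$ and variance at most $\zeta^2n$.
By Chebyshev's inequality, it exceeds $2\zeta n$ with probability at most $1/n$.
The same holds for $\sum_i\phi(v_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inhomo}]
Since $\Qo_{ij}\le1\le n\po$, we may assume $R\le n$. Set
\[
\lambda(x)=224\bigl(Rx+\log(1/\zeta)\bigr),\qquad
\kappa=224R,\qquad
\gamma=8\zeta+\frac{150\log n}{\eps n}+\frac2{n^2}.
\]
It suffices to achieve relative error
\begin{equation}\label{eq:goal}
O\Bigl(\delta+\gamma\Bigl(R+\frac{\log(1/\zeta)}{n\po}\Bigr)\Bigr).
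\end{equation}
Indeed $\gamma\lesssim\eta+\log(n)/(\eps n)+n^{-2}$, and the term $n^{-2}$ contributes $O(1/n)$, which is $O(\delta)$.
If $\gamma>1/(6\kappa)$, we ignore the input and output $0$, which has relative error $1\lesssim\gamma R$.
Otherwise we run Algorithm~\ref{alg} with this $\lambda$.

Suppose that \eqref{eq:avg} and the conclusion of Lemma~\ref{lem:prune} hold.
Obtain $H$ from $\Ao$ by deleting all edges at the nodes of degree greater than $D$.
As $D\ge8$, there are at most $\zeta n$ such nodes, so the input is a $2\zeta$-corruption of $H$.
Its average degree $h$ satisfies
\[
|h-\dno|\le\delta\dno+16\zeta\le\dno/2,
\]
because $16\zeta\le2\gamma\le1/8\le\dno/4$.
Since $H$ has maximum degree at most $D$, both $L(H)$ and $hP$ lie between $0$ and $2DI$ in the semidefinite order. Hence
\[
\norm{L(H)-hP}\le2D\le56Rh+8\log(1/\zeta)\le\lambda(h)/4 .
\]
Now apply Theorem~\ref{thm:general} with $2\zeta$ in place of $\eta$.
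With overall probability at least $1-5/n$ we get $|\tilde d-\dno|\le\delta\dno+16\zeta+3\gamma\lambda(h)$.
Dividing by $\dno$ gives \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{DNRRV09}
\addcontentsline{toc}{section}{References}

\bibitem[AJKSZ22]{AJKSZ22}
J.~Acharya, A.~Jain, G.~Kamath, A.~T. Suresh, and H.~Zhang,
\emph{Robust estimation for random graphs}, COLT 2022.

\bibitem[ASSSU26]{ASSSU26}
I.~Aden-Ali, A.~Sealfon, A.~Smith, T.~Steinke, and J.~Ullman,
\emph{Node differential privacy via node-stable graph projections}, arXiv:2611.33672, 2026.

\bibitem[Ban18]{Ban18}
A.~S. Bandeira,
\emph{Random Laplacian matrices and convex relaxations}, Found. Comput. Math. \textbf{18} (2018), 345--379.

\bibitem[BBDS13]{BBDS13}
J.~Blocki, A.~Blum, A.~Datta, and O.~Sheffet,
\emph{Differentially private data analysis of social networks via restricted sensitivity}, ITCS 2013.

\bibitem[BCSZ18]{BCSZ18}
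C.~Borgs, J.~Chayes, A.~Smith, and I.~Zadik,
\emph{Revealing network structure, confidentially: Improved rates for node-private graphon estimation}, FOCS 2018.

\bibitem[BS26]{BS26}
C.~Bobocea and A.~Smith,
\emph{Fully node-private gradient descent}, arXiv:2611.38585, 2026.

\bibitem[CD20]{CD20}
R.~Cummings and D.~Durfee,
\emph{Individual sensitivity preprocessing for data privacy}, SODA 2020.

\bibitem[CDHS24]{CDHS24}
H.~Chen, J.~Ding, Y.~Hua, and D.~Steurer,
\emph{Private edge density estimation for random graphs: Optimal, efficient and robust}, NeurIPS 2024, arXiv:2405.16663.

\bibitem[CDHT25]{CDHT25}
H.~Chen, J.~Ding, Y.~Hua, and S.~Tiegel,
\emph{Improved robust estimation for \ER{} graphs: The sparse regime and optimal breakdown point}, NeurIPS 2025, arXiv:2503.03923.

\bibitem[CZ13]{CZ13}
S.~Chen and S.~Zhou,
\emph{Recursive mechanism: Towards node differential privacy and unrestricted joins}, SIGMOD 2013.

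\bibitem[DMNS06]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith,
\emph{Calibrating noise to sensitivity in private data analysis}, TCC 2006.

\bibitem[DNRRV09]{DNRRV09}
C.~Dwork, M.~Naor, O.~Reingold, G.~N. Rothblum, and S.~Vadhan,
\emph{On the complexity of differentially private data release: Efficient algorithms and hardness results}, STOC 2009.

\bibitem[DR14]{DR14}
C.~Dwork and A.~Roth,
\emph{The algorithmic foundations of differential privacy}, Found. Trends Theor. Comput. Sci. \textbf{9} (2014), 211--407.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver,
\emph{Geometric algorithms and combinatorial optimization}, Springer, 1988.

\bibitem[GW95]{GW95}
M.~X. Goemans and D.~P. Williamson,
\emph{Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming}, J. ACM \textbf{42} (1995), 1115--1145.

\bibitem[HKM22]{HKM22}
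S.~B. Hopkins, G.~Kamath, and M.~Majid,
\emph{Efficient mean estimation with pure differential privacy via a sum-of-squares exponential mechanism}, STOC 2022.

\bibitem[HKMN23]{HKMN23}
S.~B. Hopkins, G.~Kamath, M.~Majid, and S.~Narayanan,
\emph{Robustness implies privacy in statistical estimation}, STOC 2023.

\bibitem[KNRS13]{KNRS13}
S.~P. Kasiviswanathan, K.~Nissim, S.~Raskhodnikova, and A.~Smith,
\emph{Analyzing graphs with node differential privacy}, TCC 2013.

\bibitem[LRSS25]{LRSS25}
E.~Linder, S.~Raskhodnikova, A.~Smith, and T.~Steinke,
\emph{Privately evaluating untrusted black-box functions}, arXiv:2503.19268, 2025.

\bibitem[McS34]{McS34}
E.~J. McShane,
\emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem[SU19]{SU19}
A.~Sealfon and J.~Ullman,
\emph{Efficiently estimating \ER{} graphs with node differential privacy}, NeurIPS 2019.

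\bibitem[Tro12]{Tro12}
J.~A. Tropp,
\emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\end{thebibliography}

\appendix

\section{Convex optimization background}

\begin{fact}[Ellipsoid method {\cite[Theorem 4.3.13]{GLS88}}]\label{fact:gls}
Let $K\subseteq\R^m$ be a compact convex set, given by a membership oracle, that lies between the balls of radii $r_1>0$ and $r_2$ about the origin.
Let $f\colon\R^m\to\R$ be convex and $\Lambda$-Lipschitz, given by an oracle that evaluates it at rational points to any requested precision.
Then $\min_K f$ can be computed to additive error $\beta$ by a deterministic oracle algorithm, in time polynomial in $m$ and the bit lengths of $r_1,r_2,\Lambda,\beta$.
\end{fact}

\section{Concentration inequalities}

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $S$ is a sum of independent indicator variables with mean $\mu$, and $0<\delta\le1$, then $\Pr(|S-\mu|\ge\delta\mu)\le2e^{-\delta^2\mu/3}$.
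\end{fact}

\begin{fact}[Matrix Bernstein inequality {\cite[Theorem 1.4]{Tro12}}]\label{fact:bernstein}
Let $Z_1,\dots,Z_m$ be independent symmetric $n\times n$ random matrices with $\E Z_k=0$ and $\norm{Z_k}\le b$, and let $v=\norm{\sum_k\E Z_k^2}$.
For all $t>0$,
\[
\Pr\Bigl(\Bigl\lVert\sum_kZ_k\Bigr\rVert\ge t\Bigr)\le2n\exp\Bigl(-\frac{t^2/2}{v+bt/3}\Bigr).
\]
In particular, $\norm{\sum_kZ_k}\lesssim\sqrt{v\log n}+b\log n$ with probability at least $1-2/n$.
\end{fact}

\end{document}
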